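\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\vecc}[1]{\mathbf{#1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\vcg}{\mathrm{VCG}}

\title{A Simple Analysis of VCG for Bayesian Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider makespan minimization on $n$ strategic, unrelated machines, when the processing times are independent and each task has the same distribution on all machines. Giannakopoulos and Kyropoulou [WINE'15] proved that the VCG mechanism is $O\left(\frac{\ln n}{\ln\ln n}\right)$-approximate in this setting. We give a short, self-contained proof. At any instant a schedule runs at most $n$ tasks, and VCG sends these tasks to uniformly random machines. Integrating over time bounds the approximation ratio by the expected maximum load of $n$ balls in $n$ bins, which is its exact worst-case value. In particular, VCG is $k$-approximate whenever $k!\geq n$. The proof uses neither majorization nor a concentration inequality.
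\end{abstract}

\section{Introduction}
We study the allocation of $m$ tasks to $n$ \emph{strategic} machines, each of which privately knows how long it needs for every task. Following \citet{NR01}, a mechanism collects reports of these times and chooses an allocation and payments. It should make honest reporting optimal for the machines, and it should keep the \emph{makespan}, the largest total processing time of a machine, small. In the \emph{Bayesian} version of the problem \cite{CHMS13} the processing times are random, and the expected makespan of the mechanism is compared with that of an optimal allocation computed from the true times.

The \emph{Vickrey--Clarke--Groves (VCG)} mechanism \cite{V61,C71,G73} gives every task to a machine that is fastest for it. It is truthful and needs no knowledge of the distributions. Its ratio on worst-case inputs is $n$ \cite{NR01}, but \citet{GK} showed that the ratio drops to $O\left(\frac{\ln n}{\ln\ln n}\right)$ when the machines are a priori identical, whatever the distributions and the number of tasks. In that setting VCG throws weighted balls into bins. For $n$ balls of equal weight the analysis is a textbook count, so the question is: \emph{why can many tasks of different lengths do no more harm than $n$ tasks of equal length?}

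\paragraph{Our results.}
We answer this by taking snapshots of an optimal schedule. Give each task its minimum processing time, and schedule these lengths optimally on $n$ identical machines. The length of a task is the amount of time for which it appears in the snapshots. Every snapshot shows at most $n$ tasks, and within a snapshot each task counts as one ball. Integrating over the snapshots gives
\[
\E[\vcg]\leq b_n\cdot\E[\opt],
\]
where $b_n$ is the expected maximum load of $n$ unit balls in $n$ bins. A count of collisions gives $b_n\leq k$ whenever $k!\geq n$.

This proves the main theorem of \cite{GK} (their Theorem~4) under the same hypotheses. It also recovers the two refinements that follow from their argument: the leading constant is $1+o(1)$, and unit tasks are exactly the worst case. For completeness we prove the matching lower bound too. Our contribution is the proof of the upper bound, specifically that of Lemma~\ref{lem:snapshots}; the bounds themselves are known. We do not revisit the constant ratios obtained in \cite{GK} under further distributional assumptions.

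\paragraph{Related Work.}
Without a prior, no deterministic truthful mechanism has ratio below $n$ \cite{CKK23}, and a lower bound of $\frac{n+1}{2}$ has recently been shown for mechanisms that are truthful in expectation \cite{ACKKS26,WXZ26}. For a priori identical machines, \citet{CHMS13} pointed out the balls-in-bins behaviour of VCG and designed mechanisms to avoid it. \citet{M26} bounds the ratio of VCG for arbitrary priors in terms of pairwise collision probabilities; in our setting that bound is $\frac{n+1}{2}$.

The closest work is the original proof of \citet{GK}. It extracts a deterministic instance from the Bayesian one, enlarges tasks until the optimal schedule is perfectly balanced, and rescales. It then passes to unit weights by the majorization theorem of \citet{BFHM08}, and quotes the classical bound for that case. We keep its first idea, conditioning on the minimum processing times. The balancing, the rescaling and the majorization theorem are all replaced by one integral.

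Other treatments of weighted balls also lead to the theorem after this conditioning. One can bound the exponential moment of each load and tune a parameter, as in \cite[Lemma~6]{AYY06} and \cite{V07}. This gives the right order of growth but not the exact ratio. One can also argue that the worst weight vector has a special form, for instance by ball fusion \cite{KMS03} or by convexity \cite[Lemma~C.1]{BKS14}, and then analyze that case; see also \citet{S96}. These routes summarize the instance by its largest weight and its total weight. Ours uses the optimal schedule directly, so it needs no estimate of the optimum in terms of these two numbers and no search for an extremal weight vector.

Our argument is related to the convexity route: the snapshots display the vector of lengths, divided by the makespan, as an average of $0/1$ vectors with at most $n$ ones. Decompositions of this kind are old; they underlie Madow's systematic sampling \cite{M49} and McNaughton's wrap-around rule \cite{M59}. The point here is that the benchmark already supplies one, so none has to be constructed. We are not aware of this being used before to analyze VCG. Finally, the estimates for unit balls are classical \cite{G81,RS98,MU05}, and we include proofs of the two that we need.

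\section{Preliminaries and Notation}\label{sec:prelim}
There are $n$ machines and $m$ tasks. Task $j$ takes time $t_{ij}\geq0$ on machine $i$. The $t_{ij}$ are independent, and the machines are \emph{a priori identical}: $t_{1j},\dots,t_{nj}$ have a common distribution $\mathcal D_j$. The distributions $\mathcal D_j$ are arbitrary; they may have atoms and may differ from task to task. We write $\opt(\vecc t)$ for the minimum makespan over all allocations.

As VCG is truthful, we identify reports with true times. Let $w_j=\min_i t_{ij}$, and let $a_j\in[n]$ be the machine to which VCG gives task $j$, so that $t_{a_jj}=w_j$. As in \cite{GK}, ties are broken uniformly at random, independently for each task. The makespan of VCG is
\[
\vcg(\vecc t)=\max_i\sum_{j:\,a_j=i}w_j ,
\]
and VCG is \emph{$\rho$-approximate} if $\E[\vcg(\vecc t)]\leq\rho\cdot\E[\opt(\vecc t)]$ for all choices of the distributions. The distributional assumptions enter only through the following fact, which is also the starting point of \cite{GK}.

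\begin{observation}\label{obs:uniform}
The machines $a_1,\dots,a_m$ are independent, uniform on $[n]$, and independent of $\vecc w=(w_1,\dots,w_m)$.
\end{observation}
\begin{proof}
The pairs $(w_j,a_j)$ are independent across tasks. Relabelling the machines changes neither $w_j$, nor the distribution of $(t_{1j},\dots,t_{nj})$, nor the tie-breaking rule. So for any Borel set $A$, the probability $\Pr[a_j=i,\ w_j\in A]$ is the same for all $i$, and hence equals $\frac1n\Pr[w_j\in A]$.
\end{proof}

\paragraph{Probability preliminaries.}
Throw $n$ balls independently and uniformly into $n$ bins. Let $B_n$ be the number of balls in the fullest bin, and let $b_n=\E[B_n]$.

\begin{lemma}\label{lem:count}
If $k$ is a positive integer with $k!\geq n$, then $b_n\leq k$.
\end{lemma}
\begin{proof}
Let $Z$ count the sets of $k$ balls that lie in a common bin. Then $B_n\leq k-1+Z$: this is clear if $B_n<k$, and otherwise we fix $k-1$ balls of a fullest bin and note that each further ball of that bin completes a different such set. Finally, $\E[Z]=\binom nk n^{1-k}\leq n/k!\leq1$.
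\end{proof}

\section{Upper Bound}\label{sec:upper}
In this section we prove the theorem of \citet{GK} in the following explicit form.

\begin{theorem}\label{thm:main}
For $n$ a priori identical machines and any number of tasks, VCG is $b_n$-approximate. In particular, it is $k$-approximate whenever $k!\geq n$, and its ratio is at most $(1+o(1))\frac{\ln n}{\ln\ln n}$.
\end{theorem}

Theorem~\ref{thm:lower} will show that $b_n$ cannot be replaced by any smaller number. The upper bound rests on one lemma about tasks of fixed lengths.

\begin{lemma}\label{lem:snapshots}
Suppose that tasks of lengths $w_1,\dots,w_m\geq0$ can be scheduled on $n$ identical machines with makespan $C$. If $a_1,\dots,a_m$ are independent and uniform on $[n]$, then
\[
\E\Big[\max_i\sum_{j:\,a_j=i}w_j\Big]\leq b_n\cdot C.
\]
\end{lemma}
\begin{proof}
Fix such a schedule, in which every machine runs its tasks one after another, and let $S_\tau$ be the set of tasks running at time $\tau\in[0,C)$. Then $|S_\tau|\leq n$, and task $j$ belongs to $S_\tau$ for exactly $w_j$ units of time. Hence, with $N_i(\tau)=|\{j\in S_\tau: a_j=i\}|$,
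\[
\max_i\sum_{j:\,a_j=i}w_j
\;=\;\max_i\int_0^C N_i(\tau)\,d\tau
\;\leq\;\int_0^C\max_i N_i(\tau)\,d\tau .
\]
The set $S_\tau$ does not depend on the $a_j$, so $\max_iN_i(\tau)$ is the maximum load of at most $n$ balls thrown independently and uniformly into $n$ bins. Adding balls cannot lower the maximum load, so its expectation is at most $b_n$. Now take expectations in the display; the last integral is a finite sum, since $S_\tau$ changes only finitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C(\vecc w)$ be the optimal makespan for the lengths $w_1,\dots,w_m$ on $n$ identical machines. Since $w_j\leq t_{ij}$ for all $i$ and $j$, we have $C(\vecc w)\leq\opt(\vecc t)$. By Observation~\ref{obs:uniform}, Lemma~\ref{lem:snapshots} applies conditionally on $\vecc w$, and so
\[
\E[\vcg(\vecc t)]\leq b_n\cdot\E[C(\vecc w)]\leq b_n\cdot\E[\opt(\vecc t)].
\]
The second claim follows from Lemma~\ref{lem:count}. For the third, fix $\delta>0$ and take $k=\left\lceil(1+\delta)\frac{\ln n}{\ln\ln n}\right\rceil$. Then $\ln k!\geq k(\ln k-1)=(1+\delta-o(1))\ln n$, so $k!\geq n$ for all large $n$.
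\end{proof}

\section{Lower Bound}\label{sec:lower}
We finish by checking that the snapshots lose nothing in the worst case. Nothing in this section is needed for Theorem~\ref{thm:main}. The instance is a minor variant of those in \cite{CHMS13,GK}. It uses only uniform distributions, so the bound persists for continuous distributions with a monotone hazard rate.

\begin{theorem}\label{thm:lower}
For every $m\geq n$ and $\varepsilon>0$, there is an instance with $n$ a priori identical machines, $m$ tasks and uniformly distributed processing times on which the ratio of VCG is at least $\frac{b_n}{1+2\varepsilon}$. Consequently, the approximation ratio of VCG is exactly $b_n=(1+o(1))\frac{\ln n}{\ln\ln n}$.
\end{theorem}
\begin{proof}
Let $\mathcal D_j$ be uniform on $[1,1+\varepsilon]$ for $j\leq n$, and uniform on $[0,\varepsilon/m]$ for $j>n$. Placing the first $n$ tasks on distinct machines, and the others anywhere, shows that $\opt(\vecc t)\leq1+2\varepsilon$. By Observation~\ref{obs:uniform}, VCG places the first $n$ tasks independently and uniformly. Each of them takes time at least $1$, so $\E[\vcg(\vecc t)]\geq b_n$. Letting $\varepsilon\to0$ and using Theorem~\ref{thm:main} identifies the ratio as $b_n$. The upper estimate for $b_n$ was proved in Section~\ref{sec:upper}, and the lower estimate is Lemma~\ref{lem:lowercount} in Appendix~\ref{app:lower}.
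\end{proof}

\appendix
\section{Omitted Proof from Section~\ref{sec:lower}}\label{app:lower}
The following is the standard Poisson approximation argument \cite[Chapter~5]{MU05}, written as a direct count.

\begin{lemma}\label{lem:lowercount}
$b_n\geq(1-o(1))\frac{\ln n}{\ln\ln n}$.
\end{lemma}
\begin{proof}
For any integer $k\geq1$, summing over the possible bin loads gives
\[
\Pr[B_n<k]
=\frac{n!}{n^n}\sum_{\substack{c_1+\dots+c_n=n\\ 0\leq c_i<k}}\frac{1}{c_1!\cdots c_n!}
\leq\frac{n!}{n^n}\left(e-\frac1{k!}\right)^n
\leq en\cdot\exp\left(-\frac{n}{e\cdot k!}\right).
\]
The first inequality drops the constraint on the sum of the $c_i$ and uses $\sum_{c<k}1/c!\leq e-1/k!$. The second uses $n!\leq en(n/e)^n$ and $1-x\leq e^{-x}$. Fix $\delta\in(0,1)$ and take $k=\left\lfloor(1-\delta)\frac{\ln n}{\ln\ln n}\right\rfloor$. For large $n$ we have $1\leq k\leq\ln n$, so $k!\leq(\ln n)^k\leq n^{1-\delta}$. Thus $\Pr[B_n<k]\leq en\cdot\exp(-n^\delta/e)=o(1)$, and $b_n\geq(1-o(1))k$. Since $\delta$ was arbitrary, the lemma follows.
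\end{proof}

\end{document}
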